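# Exact entangling cost of contextuality in translation-invariant spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some translation-invariant spin chains reveal contextuality through their energy density. Variational simulations of five such qutrit models have suggested that stronger contextuality makes the ground state cheaper to simulate locally. We determine the cost analytically, counting gates between sites and allowing arbitrary local dimensions, measurements and classical communication. For all five witnesses, the minimal number of gates per site increases strictly with the violation $v$. For the third it equals $v/(2\sqrt2-2)$, up to the reported quantum limit. We prove that limit, $-(5+\sqrt2)/2$, for mirror-symmetric chains of any local dimension, and show that it self-tests a crystal of Bell pairs. For all five models, reproducing the correlators of the optimal crystal to accuracy $\varepsilon$ costs $1/4-\Theta(\varepsilon)$ gates per site. Each crystal can be prepared without error in two layers of CNOT gates.

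## I. Introduction

Contextuality underlies several quantum advantages in computation [1]. In a spin chain it can be detected from an energy measurement, because a Bell inequality built from short-range correlators defines a local Hamiltonian [2]. It is therefore natural to ask how many entangling gates a given amount of contextuality requires.

Wang, Singh and Navascués characterized the classical correlations of infinite translation-invariant (TI) chains [3]. Yang et al. found five witnesses whose quantum limits are reached by qutrit chains, and certified this numerically with semidefinite relaxations [4]. Yang, Zhu et al. then simulated the three-site reduced ground states with variational circuits on 14 qubits [5]. At fixed circuit size, the more contextual states were approximated better. More recently, Zeng et al. found that the five optimal states have period four, and obtained the closed form $-(5+\sqrt2)/2$ for the energy of the third [6,7]. Optimality in these works rests on agreement with numerical relaxations. To our knowledge, no lower bound on the preparation cost has been proved.

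In this work we minimize the cost over all protocols, so that it does not depend on an ansatz, an optimizer or a purification. Bell violations have been used before to bound communication [8] and entanglement [9]. Our tools are also standard: Jordan's lemma [10], joint measurements of unsharp observables [11], and sums of squares for the Clauser–Horne–Shimony–Holt (CHSH) inequality [12]. The new step is to make these bounds tight on a chain whose terms overlap.

Three results follow. First, the minimal cost increases with contextuality, and for the third witness we find it exactly. Second, we give an analytic proof of the quantum limit of that witness under mirror symmetry, together with a self-testing statement. Third, for all five models we determine the optimal gate density for local approximations. Section IV states what remains open.

## II. Methods

### A. Hamiltonians and dimer crystals

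We work on a ring of $N\ge8$ sites, with $N$ a multiple of four. A witness of the 322-type is

$$
H=\sum_{j}\Big[\sum_{\alpha}J_\alpha\sigma_\alpha^j+\sum_{\alpha,\beta}\big(J^{AB}_{\alpha\beta}\sigma^j_\alpha\sigma^{j+1}_\beta+J^{AC}_{\alpha\beta}\sigma^j_\alpha\sigma^{j+2}_\beta\big)\Big],\tag{1}
$$

where $\alpha,\beta\in\{x,y\}$ and the $\sigma^j_\alpha$ are arbitrary $\pm1$-valued observables on finite-dimensional sites. General two-outcome measurements are mixtures of these and are covered as well.

Classical models obey $e:=\langle H\rangle/N\ge\mathcal L$ [3,4], and $v=\mathcal L-e$ is the violation. Closing $N$ consecutive sites of an infinite TI chain into a ring changes $e$ by $O(1/N)$. Our energy bounds therefore also hold for infinite chains.

**Table I.** The five witnesses and their numerical quantum limits $\mathcal Q$ [4,5]. Two-body couplings are ordered $xx,xy,yx,yy$.

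| No. | $\mathcal L$ | $J_x,J_y$ | $J^{AB}$ | $J^{AC}$ | $\mathcal Q$ |
|---|---|---|---|---|---|
| 1 | −6 | −6, 0 | 2, 3, 3, −2 | 3, −1, −1, 1 | −6.32747 |
| 2 | −6 | −4, 2 | 2, 2, 2, −4 | 1, −1, −1, 3 | −6.33712 |
| 3 | −3 | −3, 1 | 1, 1, 1, −1 | 1, 0, −1, 1 | −3.20711 |
| 4 | −4 | −2, −2 | −2, 1, −1, −2 | 1, 0, 2, 1 | −4.14623 |
| 5 | −8 | −11, 1 | 5, 2, 2, −1 | 4, −1, −2, 1 | −8.12123 |

Define projectors $a,b$ by $\sigma_x=1-2a$ and $\sigma_y=2b-1$, except that $\sigma_y=1-2b$ for No. 4. Write $\bar a=1-a$, $\bar b=1-b$ and $u=a+b$. Substitution gives

$$
G:=\frac{H-\mathcal LN}{4}=\sum_j\big[g_0+h_j+V_{j,j+1}+W_{j,j+2}\big],\tag{2}
$$

with the coefficients of Table II. The classical bound says that $G\ge0$ for every assignment $a_j,b_j\in\{0,1\}$.

**Table II.** The witnesses in projector form. $V$ and $W$ are listed by their coefficients of $aa',ab',ba',bb'$, where a prime marks the right-hand site.

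| No. | $g_0$ | $h$ | $V$ | $W$ | $\Delta$ |
|---|---|---|---|---|---|
| 1 | 0 | $3b$ | 2, −3, −3, −2 | 3, 1, 1, 1 | 0.32747… |
| 2 | 0 | $3b$ | 2, −2, −2, −4 | 1, 1, 1, 3 | $(3\sqrt6-6)/4$ |
| 3 | 0 | $b$ | 1, −1, −1, −1 | 1, 0, 1, 1 | $(\sqrt2-1)/2$ |
| 4 | 0 | $a+b$ | −2, 1, −1, −2 | 1, 0, 2, 1 | 0.14623… |
| 5 | 1 | $b-3a$ | 5, −2, −2, −1 | 4, 1, 2, 1 | 0.12123… |

A site in a state $|\circ\rangle$ with $a=b=0$ is called *vacant*. A cell of two neighboring sites followed by two vacant ones contributes the bipartite Bell operator

$$
P=4g_0+h+h'+V .\tag{3}
$$

Its classical minimum is zero in all five cases. Let $-\Delta<0$ be its quantum minimum. The Appendix shows that this minimum is attained by a two-qubit state $|\psi\rangle$, with the same pair of projectors on both qubits up to a change of basis.

Adding a vacant level to each qubit gives a qutrit chain. The *dimer crystal* is the state $(|\psi\rangle|\circ\rangle|\circ\rangle)^{\otimes N/4}$, averaged over its four translations. It has $e=\mathcal L-\Delta$.

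This value equals $\mathcal Q$ to all printed digits, and the period agrees with Ref. [6]. We take these crystals as the target states. Their identification with the ground states of Ref. [5] relies on that numerical agreement, but none of our proofs does.

For No. 3, $P$ is the Clauser–Horne expression [13], which is equivalent to CHSH. We set

$$
r=1/\sqrt2,\qquad \kappa=r-\tfrac12=\Delta_3 .
$$

### B. Counting entangling gates

A *protocol* starts from a product state. Single-site operations, local ancillas, shared randomness and classical communication are free. Each joint operation on two sites counts as one gate, whatever their distance and dimension. At the end, every site holds two observables, which may depend on the classical record.

Let $m$ be the expected number of gates. The cost $C(v)$ is the infimum of $m/N$ over protocols with violation at least $v$.

Conditioned on the record, a site touched by no gate is in a product state with the rest. It enters $\langle G\rangle$ only through $(\langle a\rangle,\langle b\rangle)\in[0,1]^2$, so it can be replaced by random classical values. Each gate touches two sites. Writing $n_Q$ for the number of sites with $[a_j,b_j]\ne0$, we obtain the rule

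$$
G\ge-\lambda\, n_Q\ \text{ for all observables}\quad\Longrightarrow\quad v\le 8\lambda\, m/N .\tag{4}
$$

By Jordan's lemma [10], two projectors are simultaneously block diagonal, with blocks of dimension at most two. To prove an operator inequality for $G$, we may fix one block at each site. On that block, $d=a-b$ and $w=1-u$ satisfy

$$
d^2=s^2,\qquad w^2=c^2,\qquad s^2+c^2=1,
$$

for numbers $s,c\ge0$. If $a$ and $b$ commute, then $sc=0$.

Split $d=d_+-d_-$ and $w=q-p$ into positive and negative parts, and put $\gamma=(c+s-1)/2$. Then

$$
a=p+d_+-\gamma,\qquad b=p+d_--\gamma,\qquad 0\le\gamma\le\min\{\kappa,c/2,s/2\}.\tag{5}
$$

The four operators $p,d_+,d_-,q$, divided by $c+s$, form a joint measurement of $\sigma_x/(c+s)$ and $\sigma_y/(c+s)$. Rescaling all observables in this way therefore makes the model classical. Each rescaled observable moves by at most $1-r$ in norm, so

$$
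H\ge\mathcal LN-(1-r)\,\Gamma\, n_Q,\qquad \Gamma=\sum|J_\alpha|+2\sum\big(|J^{AB}_{\alpha\beta}|+|J^{AC}_{\alpha\beta}|\big).\tag{6}
$$

This bound holds for every witness. We now find the sharp constant for No. 3.

### C. A bound on each sublattice

**Lemma 1.** *For witness No. 3, $G\ge-\sum_{j\ \mathrm{odd}}\gamma_j$, and the same holds with the even sites. Consequently $G\ge-\kappa\, n_Q/2$.*

*Proof.* We apply Eq. (5) on odd sites only. Write $n=1-q$, so that $u=n+p$. Grouping terms gives

$$
G=\sum_{j\ \rm odd}O_j+\sum_{i\ \rm even}(b_i+W_{i-1,i+1}).
$$

With $L=j-1$ and $R=j+1$,

$$
\begin{aligned}
O_j&=b_j+d_j(a_L+a_R)-u_j(b_L+b_R)+W_{L,R}\\
&=-\gamma_j+d_+a_R+d_-\bar a_L\bar a_R+b_La_R-n(b_L+b_R)\\
&\quad+\big[d_+a_L+p\,\bar b_L\bar b_R+(1-d_-)a_La_R+(1-p)b_Lb_R\big].
\end{aligned}
$$

Each term in the bracket is a product of commuting positive operators, so we may drop the bracket.

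Collect the remaining terms around an even site, labeled $0$. Use unprimed symbols for site $-1$ and primed symbols for site $1$. It suffices to prove

$$
\Theta:=d_+a_0+d_-'\bar a_0\bar a_2+b_0a_2+b_0(1-n-n')+W_{-1,1}\ \ge0 .\tag{7}
$$

First, we have the identity

$$
a_0+\bar a_0\bar a_2+b_0a_2-b_0=a_0a_2+\bar b_0\bar a_2\ge0 .
$$

Since $0\le d_+,d_-'\le1$, the first three terms of $\Theta$ are therefore at least $d_+d_-'b_0$. Also, $1-n-n'=qq'-nn'$, and $W_{-1,1}=uu'-ab'$ is positive. Hence

$$
\Theta\ge b_0\,\big[qq'+uu'-ab'-nn'+d_+d_-'\big].
$$

Substituting $u=n+p$ and Eq. (5), the bracket equals

$$
qq'+(b\,p'+\gamma'd_+)+(p\,a'+\gamma\, d_-')-\gamma\gamma'.\tag{8}
$$

Let $\pi$ project onto the range of $p$, so that $p=c\pi$ and $q=c(1-\pi)$. By Eq. (5), $b+d_+=p+s-\gamma\ge\gamma$, and likewise $a'+d_-'\ge\gamma'$. Using $c\ge\gamma$ and $c'\ge\gamma'$, we obtain

$$
\begin{aligned}
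b\,p'+\gamma'd_+&\ge\gamma'(b+d_+)\pi'\ge\gamma\gamma'\pi',\\
p\,a'+\gamma\, d_-'&\ge\gamma\,\pi(a'+d_-')\ge\gamma\gamma'\pi,\\
qq'&\ge\gamma\gamma'(1-\pi)(1-\pi').
\end{aligned}
$$

Thus (8) is at least $\gamma\gamma'\pi\pi'\ge0$, which proves (7).

The even case follows by translation. The last claim is the average of the two bounds, because $\gamma_j\le\kappa$ and $\gamma_j=0$ at commuting sites. ∎

### D. A sum of squares for the quantum limit

Lemma 1 charges each entangled pair correctly, but does not limit how densely pairs can be packed. To obtain that limit, let $\widetilde G$ be the average of $G$ for No. 3 and its mirror image. It is obtained by replacing $W$ with

$$
\widetilde W=aa'+bb'+\tfrac12(ab'+ba').
$$

**Lemma 2.** *For all observables,*

$$
\widetilde G\ \ge\ -\frac{\kappa N}{4}+\frac1{200}\sum_ju_ju_{j+2}.\tag{9}
$$

*Proof.* In every term labeled by $j$, unprimed symbols without a subscript refer to site $j-1$, and primed symbols refer to site $j+1$. Define

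$$
\xi_j=2\bar a\bar a'-1,\qquad \zeta_j=2\bar b\bar b'-1,\qquad t_j=1-r\zeta_j .
$$

*Step 1: an exact decomposition.* Since $d_j^2+w_j^2=1$ and $\xi_j^2=\zeta_j^2=1$,

$$
\begin{aligned}
S_j&:=\tfrac r2(d_j-r\xi_j)^2+\tfrac r2(w_j-r\zeta_j)^2-\kappa\\
&=\tfrac12(1-\xi_jd_j-\zeta_jw_j)\\
&=b_j+d_j(a+a'-aa')+w_j(b+b'-bb').
\end{aligned}
$$

Using $d_ja+w_jb=V_{j-1,j}+b$ and its mirror image, we get

$$
2\widetilde G=\sum_j\big[S_j-b_j+d_j\,aa'+w_j\,bb'+2\widetilde W_{j-1,j+1}\big].\tag{10}
$$

In the crystal, exactly one of the sites $j\pm1$ is occupied. This suggests the operators

$$
f_j=r-\xi d-\xi'd',\qquad F_j=1-u/t-u'/t',
$$

which annihilate it. Put

$$
\chi_j=\xi\xi',\quad \omega=\tfrac r4(1-r)^2,\quad \eta=\frac1{1+r},\quad M_j=\frac{2(\omega+b_j)}{tt'} .
$$

The factors in each of the following products commute. Expanding and shifting the summation index gives

$$
\sum_j\tfrac r4f_j^2=\sum_j\big[\tfrac r2(d_j-r\xi_j)^2-\tfrac r8+\tfrac r2\chi_j\,dd'\big],
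$$

$$
\sum_j(\omega+b_j)F_j^2=\sum_j\big[\tfrac r2(w_j-r\zeta_j)^2+(1-\eta u_j)^2bb'-\omega-b_j+M_juu'\big].
$$

The second line uses $t_j-u_j=w_j-r\zeta_j$ and $2\omega+b+b'=\frac r2t_j^2+bb'$. The latter is checked on the four values of $(b,b')$.

Since $\omega+r/8=\kappa/2$, Eq. (10) becomes $2\widetilde G+\kappa N/2=\sum_jT_j$, where

$$
\begin{aligned}
T_j={}&\tfrac r4f_j^2+(\omega+b_j)F_j^2+\big(2+d_j-M_j-\tfrac r2\chi_j\big)aa'\\
&+\big(2+w_j-(1-\eta u_j)^2-M_j-\tfrac r2\chi_j\big)bb'\\
&+\big(1-M_j+\tfrac r2\chi_j\big)(ab'+ba').
\end{aligned}\tag{11}
$$

*Step 2: bounding the coefficients.* If $b_j=0$, then $M_j\le r/2$. If $b_j=1$, then $t=t'=1+r$ and $M_j=r/2+\eta^2$. Thus $M_j<0.6968$. Furthermore $d_j\ge a_j-1$, and $u_j^2\le2u_j$ gives

$$
w_j-(1-\eta u_j)^2\ge-(1-2\eta+2\eta^2)u_j\ge-0.5148\,(1+a_j).
$$

Insert these bounds into Eq. (11) and drop the $F_j^2$ term. What remains commutes with $a_{j-2},a_j,a_{j+2}$, so we fix their values. Note that $\chi_j=-1$ forces $a_j=0$.

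Call $aa'$ and $bb'$ *aligned* if $\chi_j=1$, and call $ab'$ and $ba'$ aligned if $\chi_j=-1$. In both cases, the two aligned products have coefficients at least $-0.08$. The other two products have coefficients at least $0.65$.

*Step 3: absorbing the negative coefficients.* Let $xy$ be an aligned product, with $x$ on site $j-1$ and $y$ on site $j+1$. Let $\tilde x,\tilde y$ be the other projectors on those sites. Then $f_j=r\pm(x-\tilde x+y-\tilde y)$, so

$$
(2\pm r)\,xy=\pm xyf_j+x\,(\tilde xy)+y\,(x\tilde y).
$$

For every vector $\phi$, it follows that

$$
(2-r)\|xy\,\phi\|\le\|f_j\phi\|+\|\tilde xy\,\phi\|+\|x\tilde y\,\phi\| .
$$

Apply the Cauchy–Schwarz inequality with weights $r/8$, $0.3$ and $0.3$. Since $(2-r)^2/(8/r+20/3)>0.09$,

$$
0.09\,xy\le\tfrac r8f_j^2+0.3\,(\tilde xy+x\tilde y).
$$

Add this inequality for the two aligned products. The term $\frac r4f_j^2$ then raises both aligned coefficients by $0.09$, at the price of lowering the other two by $0.6$. All four coefficients become at least $0.01$. Hence $T_j\ge uu'/100$, which proves (9). ∎

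### E. Erasing second neighbors

The next argument applies to all five witnesses. Let $K$ be the sum of the absolute coefficients of all terms of Eq. (2) that contain a given site. Set $\mu_0=32K^3/\Delta^2$.

**Lemma 3.** *For $\mu\ge\mu_0$,*

$$
G+\mu\sum_ju_ju_{j+2}\ \ge\ -\Delta\,\min\{N/4,\ n_Q/2\}.\tag{12}
$$

*Proof.* Fix Jordan blocks and let $\delta=\Delta^2/(32K^2)$. Call a site *wide* if $1-c_j\ge\delta$, and *narrow* otherwise. A wide site has $u_j\ge\delta$. A narrow site has $\|a_j-b_j\|=s_j\le\sqrt{2\delta}=\Delta/(4K)$.

To *erase* site $i$ means to set $a_i=b_i=0$. The terms of $G$ containing site $i$ are bounded below by $-Ku_i$. If an unerased wide site lies at distance two from $i$, the added terms containing $i$ are at least $\mu\delta u_i\ge Ku_i$. Erasing $i$ then cannot increase the operator.

Erase such sites one at a time, until both second neighbors of every surviving wide site are erased. Then drop the added terms, which are positive.

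Next replace $b_j$ by $a_j$ at each surviving narrow site with $s_j>0$. If there are $n_1$ such sites, the operator changes by at most $n_1\Delta/4$ in norm. All narrow sites are now classical, and we fix their values.

The surviving wide sites form singles and adjacent pairs. Different groups are at least three sites apart and do not interact.

- A single enters linearly, so replacing it by suitable classical values does not increase the operator.
- A pair has two erased sites on each side, so it contributes $P-4g_0$. Replacing it by a classical pair with $P=0$ increases the energy by at most $\Delta$. There is no increase if one of its sites has commuting projectors.

Let $n_2$ count the pairs in which both sites are noncommuting. The final classical configuration has $G\ge0$. The left side of (12) is therefore at least $-\Delta(n_2+n_1/4)$.

Each pair occupies four sites together with the two erased sites to its right, and these cells are disjoint. Hence $4n_2+n_1\le N$. Also $2n_2+n_1\le n_Q$, and (12) follows. ∎

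**Lemma 4.** *Suppose that $\langle u_ju_{j+2}\rangle=0$ for all $j$ and that $\langle G\rangle=-\Delta N/4$. Then measuring which sites are vacant always gives one of the four crystal patterns, and every occupied pair has $\langle P\rangle=-\Delta$.*

*Proof.* The projector onto $\ker u_j$ commutes with $a_j$ and $b_j$, so the measurement leaves $\langle G\rangle$ unchanged. By the first hypothesis, no two occupied sites lie at distance two. Every outcome therefore consists of noninteracting singles and pairs.

As in the proof of Lemma 3, an outcome with $k$ pairs has $\langle G\rangle\ge-\Delta k$, with equality only if all its pairs are optimal. Since $k\le N/4$, the second hypothesis forces $k=N/4$ and equality in every outcome. ∎

## III. Results

We begin with the cost of a prescribed violation.

**Theorem 1.** *For each witness of Table I, $C(v)$ is convex and strictly increasing on the attainable violations $v\ge0$. For $0\le v\le\Delta$,*

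$$
\frac{v}{(2-\sqrt2)\,\Gamma}\le C(v)\le\frac{v}{4\Delta}.
$$

*For witness No. 3 the upper bound is exact:*

$$
C(v)=\frac{v}{2\sqrt2-2},\qquad 0\le v\le\frac{\sqrt2-1}{2}.\tag{13}
$$

*Proof.* Any two-qubit pure state can be prepared with one CNOT and single-qubit gates, so the crystal needs $N/4$ gates. Run this protocol with probability $v/\Delta$, and otherwise output a classical configuration with $G=0$. This gives the upper bound.

The general lower bound follows from Eqs. (4) and (6). For No. 3, Lemma 1 and Eq. (4) give $v\le4\kappa\, m/N$, which is (13).

Mixing protocols shows that $C$ is convex. A convex function with $C(0)=0$ and $C(v)>0$ for $v>0$ is strictly increasing. ∎

For No. 3, no choice of dimension, connectivity or feedforward extracts more violation from a gate than an isolated Bell pair does. The monotonicity argument applies to any 322-type witness whose classical bound is attained on the ring.

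We turn next to the quantum limit.

**Theorem 2.** *Consider witness No. 3 in any local dimension. Suppose that the ring-averaged correlators satisfy*

$$
\langle\sigma_x^j\sigma_y^{j+2}\rangle\ge\langle\sigma_y^j\sigma_x^{j+2}\rangle ,
$$

*as they do for every mirror-symmetric model. Then*

$$
e\ge-\frac{5+\sqrt2}{2}.\tag{14}
$$

*The crystal attains this bound. In every model of this class that attains it, the vacancies form a period-four pattern, and each occupied pair is a Bell pair up to local isometries.*

*The same conclusions hold without any assumption on the state for the symmetrized witness, which has $J^{AC}=(1,-\frac12,-\frac12,1)$. For that witness, Eq. (13) gives the cost of every attainable violation.*

*Proof.* We have

$$
4(G-\widetilde G)=\tfrac12\sum_j\big(\sigma_x^j\sigma_y^{j+2}-\sigma_y^j\sigma_x^{j+2}\big).
$$

The hypothesis thus gives $\langle G\rangle\ge\langle\widetilde G\rangle$, and Lemma 2 gives $e\ge-3-\kappa$, which is (14).

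At equality, Eq. (9) forces $\langle u_ju_{j+2}\rangle=0$ for all $j$. Then $\langle G\rangle=\langle\widetilde G\rangle$ and Lemma 4 applies, so every pair attains the CHSH value $2\sqrt2$. A state with this value is, up to local isometries and ancillas, a maximally entangled pair of qubits [14].

Finally, Lemma 1 holds for $G$ and for its mirror image, hence for $\widetilde G$. The proof of (13) therefore carries over. ∎

The last theorem concerns local approximations of all five target states. We say that a protocol *$\varepsilon$-approximates* a crystal if the ten ring-averaged correlators in Eq. (1) differ from those of the crystal by at most $\varepsilon$. This holds in particular if the measurements agree and the averaged three-site states are $\varepsilon$-close in trace norm.

**Theorem 3.** *For each of the five models, the following statements hold.*

*(i) For $\mu>\mu_0$, the operator $H+4\mu\sum_ju_ju_{j+2}$ is, up to a constant, a 322-type witness. Its classical bound is $\mathcal L$ and its quantum limit is exactly $\mathcal L-\Delta$. The limit is attained only by crystals of optimal pairs, and the cost is $C(v)=v/(4\Delta)$.*

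*(ii) For $0\le\varepsilon\le2$, the minimal number $C_\varepsilon$ of gates per site needed to $\varepsilon$-approximate the crystal satisfies*

$$
\frac14-\Lambda\varepsilon\ \le\ C_\varepsilon\ \le\ \frac14-\frac\varepsilon8 ,\tag{15}
$$

*where $\Lambda$ depends only on the model. For No. 3 one may take $\Lambda=11/(4\kappa)<13.3$.*

*Proof.* (i) The added term is positive. It vanishes on the crystal, and on the classical period-four configuration with $P=0$. The classical bound is therefore unchanged, and Lemma 3 gives the quantum limit. Lemma 3 and Eq. (4) give the lower bound on the cost, and the protocol of Theorem 1 attains it.

Since $\mu>\mu_0$, attaining the limit requires $\langle u_ju_{j+2}\rangle=0$ for all $j$. Lemma 4 then applies.

(ii) Fix one witness from (i), and let $\|J\|_1$ be the sum of the absolute values of its ten couplings. An $\varepsilon$-approximation violates it by at least $\Delta-\|J\|_1\varepsilon$. The lower bound follows with $\Lambda=\|J\|_1/(4\Delta)$. For No. 3 we can instead use Eq. (13) and the original witness, which has $\|J\|_1=11$.

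For the upper bound, output the all-vacant state with probability $\varepsilon/2$, and the crystal otherwise. ∎

The circuits attaining these costs are short, including in the symmetric two-qubit encoding of Ref. [5]. Choose the qutrit basis so that the vacant level is $(|01\rangle+|10\rangle)/\sqrt2$ and the qubit block is spanned by $|00\rangle$ and $|11\rangle$.

A vacant site then takes one CNOT. A pair takes three: one prepares $|\psi\rangle$, and two copy its qubits in the computational basis. The crystal thus takes five CNOTs per four sites, in two layers, and only one of the five acts between sites.

The three-site state, which is the object approximated in Ref. [5], is

$$
\rho_3=\tfrac14\big(\psi\otimes\circ+\circ\otimes\psi+\circ\otimes\circ\otimes\psi_L+\psi_R\otimes\circ\otimes\circ\big).
$$

Here $\psi$ and $\circ$ denote density matrices, and $\psi_L,\psi_R$ are the marginals of $\psi$. Sampling the four terms prepares $\rho_3$ exactly on six qubits, with at most four CNOTs per run and no optimization.

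This uses on average half a gate between sites, which is optimal. Indeed, measuring the vacancies of $\rho_3$ leaves the pure entangled state $\psi$ with probability $1/2$, and a run without such a gate cannot contribute to that event.

These results do not conflict with the data of Ref. [5], which measure how well a fixed ansatz learns a particular purification. They show that the trend in those data does not extend to the minimal gate count. Every dimer crystal, however weak its violation, can be prepared with $N/4$ gates. The five optimal crystals require all of them.

## IV. Conclusions

We have shown that the entangling cost of contextuality increases with the violation, and we have determined it exactly for one of the five witnesses. We have proved the quantum limit of that witness for mirror-symmetric chains, with no numerical input and no bound on the local dimension. For all five models, we have found the optimal gate density for local approximations, together with exact circuits that attain it.

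Two questions remain open. First, we have not removed the symmetry condition from Theorem 2. Without it, Lemma 1 gives only $e\ge-2-\sqrt2$ for No. 3. The quantum limits of the five unmodified witnesses over all states therefore still rest on the numerical bounds of Ref. [4].

Second, for Nos. 1, 2, 4 and 5, we determine $C(v)$ for the unmodified witnesses only up to a constant factor. The constants $\mu_0$ and $\Lambda$ supplied by Lemma 3 are also very large. Analogues of Lemma 1 for these models would give practical error bounds.

## References

1. M. Howard, J. Wallman, V. Veitch and J. Emerson, Nature **510**, 351 (2014); S. Bravyi, D. Gosset and R. König, Science **362**, 308 (2018).
2. J. Tura et al., Phys. Rev. X **7**, 021005 (2017).
3. Z. Wang, S. Singh and M. Navascués, Phys. Rev. Lett. **118**, 230401 (2017).
4. K. Yang et al., *Contextuality in infinite one-dimensional translation-invariant local Hamiltonians: strengths and limits*, arXiv:2112.11646.
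5. K. Yang, Y. Zhu, X. Zeng, Z. Zou, M.-H. Yung and Z. Wang, *Cost of locally approximating high-dimensional ground states of contextual quantum models*, arXiv:2405.04884.
6. X. Zeng, K. Yang, L. Zhang and Z. Wang, *Contextuality as a diagnostic of translation-symmetry breaking in translation-invariant 1D Hamiltonians*, arXiv:2606.19033.
7. X. Zeng, K. Yang, L. Zhang and Z. Wang, *Symmetrized block-product periodic marginals in infinite translation-invariant quantum chains*, arXiv:2608.10365.
8. S. Pironio, Phys. Rev. A **68**, 062102 (2003).
9. T. Moroder et al., Phys. Rev. Lett. **111**, 030501 (2013); A. Aloy et al., Phys. Rev. Lett. **123**, 100507 (2019).
10. L. Masanes, Phys. Rev. Lett. **97**, 050503 (2006).
11. P. Busch, Phys. Rev. D **33**, 2253 (1986).
12. B. S. Cirel'son, Lett. Math. Phys. **4**, 93 (1980); C. Bamps and S. Pironio, Phys. Rev. A **91**, 052111 (2015).
13. J. F. Clauser and M. A. Horne, Phys. Rev. D **10**, 526 (1974).
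14. S. Popescu and D. Rohrlich, Phys. Lett. A **169**, 411 (1992); I. Šupić and J. Bowles, Quantum **4**, 337 (2020).
15. L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).

## Appendix: The optimal pairs

For Nos. 1, 3, 4 and 5, the operator (3) is a weighted form of Hardy's expression [15]:

$$
P=\alpha\,xx'+\beta\,(y\bar x'+\bar xy')-\lambda\,yy' .
$$

| No. | $(\alpha,\beta,\lambda)$ | $(x,y;\,x',y')$ |
|---|---|---|
| 1 | (2, 3, 2) | $(a,b;\,a',b')$ |
| 3 | (1, 1, 1) | $(a,b;\,a',b')$ |
| 4 | (1, 2, 1) | $(\bar a,\bar b;\,\bar b',\bar a')$ |
| 5 | (5, 2, 1) | $(\bar a,\bar b;\,\bar a',\bar b')$ |

Classically $yy'\le xx'+y\bar x'+\bar xy'$, and $\alpha,\beta\ge\lambda$, so $P\ge0$. The value zero is attained at $a=b=a'=b'=0$ for Nos. 1, 3 and 4, and at $a=b=a'=b'=1$ for No. 5.

For the quantum minimum, take two-dimensional Jordan blocks with parameters $s$ and $s'$. Put $\tau=ss'$ and $S=s^2+s'^2$. The positive operator $P+\lambda yy'$ has eigenvalues $\alpha$, $\beta(1\pm\tau)$ and $0$, and $yy'$ has rank one. Expanding $yy'$ in that eigenbasis shows that $P+\Delta\ge0$ exactly when

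$$
\frac{1-S+\tau^2}{\alpha+\Delta}+\sum_\pm\frac{S\pm2\tau}{2(1\pm\tau)\,[\beta(1\pm\tau)+\Delta]}+\frac{\tau^2(1-S+\tau^2)}{(1-\tau^2)\,\Delta}\le\frac1\lambda .\tag{A1}
$$

For $0<s=s'<1$, the left side diverges as $\Delta\to0$, so $P$ has a negative eigenvalue.

At fixed $\tau$, the left side is affine in $S\in[2\tau,1+\tau^2]$. At the upper end, one site has commuting projectors and the inequality is strict. The optimum therefore has $S=2\tau$, that is, $s=s'$.

The value $\Delta$ in Table II is the smallest one for which (A1) holds for all $s=s'$. Equality occurs at $s^2=1/2$ for No. 3, and at $s^2\approx0.504$, $0.508$ and $0.611$ for Nos. 1, 4 and 5.

For No. 2 we have $P_2=2P_3+(b-b')^2$, whose classical minimum is zero. We can also write

$$
P_2=\tfrac32+(2a'-1)\,d+(b'-\tfrac12)(3-2a-4b),\qquad (3-2a-4b)^2=9-8s^2 .
$$

Hence $P_2\ge\frac32-s-\frac12\sqrt{9-8s^2}$. A maximally entangled state attains this value when the observables $2a'-1$ and $2b'-1$ are perfectly anticorrelated with the operators they multiply.

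The bound is smallest only at $s^2=3/8$, which gives $\Delta_2=(3\sqrt6-6)/4$. Since $P_2$ is symmetric in the two sites, $s'=s$ at the optimum.
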